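\documentclass[11pt]{llncs}

\usepackage{fullpage}
\usepackage{amsmath}

\newcommand{\lca}{\ensuremath{\textsc{lca}}}
\newcommand{\SA}{\ensuremath{\mathit{SA}}}
\newcommand{\LCP}{\ensuremath{\mathit{LCP}}}
\newcommand{\BWT}{\ensuremath{\mathit{BWT}}}
\newcommand{\LF}{\ensuremath{\mathit{LF}}}
\newcommand{\back}{\ensuremath{\mathit{back}}}
\newcommand{\Sync}{\ensuremath{\mathit{Sync}}}

\title{Optimal Succinctness for Suffix Trees\\ with Constant-Time Navigation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Known compressed suffix trees either spend $\Theta(n)$ bits on the shape of the tree, or need polylogarithmic time to move in it. We show that neither is necessary. The suffix tree of a text of length $n$ over a constant alphabet can be stored in $nH_k+O(n/\log^{1/10}n)$ bits, \emph{including the text}, such that parents, children, siblings, lowest common ancestors, suffix links and Weiner links are found in constant worst-case time. Here $H_k$ is the empirical entropy of order $k$. In particular, constant-time range minimum queries, which need about $2n$ bits on an arbitrary array, add only $o(n)$ bits to the compressed text when asked on its LCP-array. The scheme can be built in linear time. We also show that constant time requires a second-order term of $n/\log^{O(1)}n$ bits.
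\end{abstract}

\section{Introduction}
The \emph{suffix tree} of a text $T$ of length $n$ is the compact trie of the suffixes of $T$. Its shape is determined by the \emph{LCP-array}, which lists the lengths of the longest common prefixes of lexicographically adjacent suffixes. For example, finding a lowest common ancestor (LCA) amounts to a \emph{range minimum query} (RMQ) on this array. Fischer \cite{fischer10optimal} showed that $2n+o(n)$ bits suffice to answer RMQs in constant time without access to the array, and that this is optimal. One of his two stated motives was constant-time navigation in compressed suffix trees.

In that application $2n$ bits are a lot. They are as much as an uncompressed DNA sequence takes, and they do not shrink when the text is compressible. They also carry no information, since the text determines its suffix tree. This suggests the following problem.

\begin{problem}[Suffix Tree Navigation]
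\label{prob:main}
\begin{description}
\item[Given:] a static text $T$ of length $n$ over an alphabet of size $\sigma$.
\item[Compute:] a \emph{scheme} that replaces $T$, exceeds the compressed size of $T$ by only $o(n)$ bits, and supports the following \emph{navigation operations} in constant time: parent, first child, next sibling, child by letter, first letter of an edge, LCA, suffix link, and Weiner link.
\end{description}
\end{problem}

As usual, a node is named by the interval of its leaves, so leaf counts and ancestor tests are trivial. Compressed size is measured by $nH_k$, where $H_k\le\log\sigma+o(1)$ is the empirical entropy of order $k$ \cite{manzini01analysis}.\footnote{Logarithms are binary. We work on a word-RAM with words of $\Theta(\log n)$ bits.} We concentrate on constant $\sigma$. This is the case in which the linear term matters most, because for growing alphabets $O(n)$ bits are already $o(n\log\sigma)$.

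\subsection{Previous Solutions for Suffix Tree Navigation}
\begin{table}[t]
\begin{center}
\caption{Suffix trees over a constant alphabet. Sizes are in bits and include the text. The first three rows use an FM-index \cite{ferragina07compressed} and do not count LCP-values. Times are for parent, LCA and suffix link.}
\label{tbl:schemes}
\begin{tabular}{|l|c|c|l|}
\hline
reference & size & time & comments\\\hline\hline
\cite{sadakane07compressed} & $nH_k+4n+o(n)$ & $O(1)$ & balanced parentheses\\\hline
\cite{ohlebusch10cst} & $nH_k+3n+o(n)$ & $O(1)$ & RMQ and nearest smaller values\\\hline
\cite{fischer11combined} & $\approx nH_k+2.54n+o(n)$ & $O(1)$ & RMQ and nearest smaller values\\\hline\hline
\cite{russo11fully} & $nH_k+o(n)$ & $~\log^{1+o(1)}n~$ & sampled nodes\\\hline
\cite{fischer09faster,fischer10wee} & $~(1+\frac1\epsilon)nH_k+o(n)~$ & $\log^{O(\epsilon)}n$ & queries access the LCP-array\\\hline\hline
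\textbf{this article} & \boldmath $nH_k+o(n)$ & \boldmath $O(1)$ & \textbf{no linear term}\\\hline
\end{tabular}
\end{center}
\end{table}

Earlier schemes fall into two groups, shown in Tbl.\ \ref{tbl:schemes}. Each group meets a lower bound that holds for general arrays.

\subsubsection{Schemes that Store the Shape.}
Sadakane \cite{sadakane07compressed} adds the balanced parentheses of the tree to a compressed suffix array. Later schemes encode the answers to RMQs and related queries on the LCP-array instead \cite{ohlebusch10cst,fischer11combined}. All of them would work for any tree or array. This approach cannot remove the linear term, because RMQs on arbitrary arrays need $2n-O(\log n)$ bits \cite{fischer10optimal}.

\subsubsection{Schemes that Recompute the Shape.}
Russo et al.\ \cite{russo11fully} were the first to use only $o(n)$ extra bits. They store a sample of the nodes, and reach it by following a superlogarithmic number of suffix links. Fischer et al.\ \cite{fischer09faster,fischer10wee} combine small RMQ-indexes with accesses to the LCP-array. Each such access goes through the suffix array, which in $O(n)$ bits needs $\Omega(\log\log n/\log\log\log n)$ time \cite{kempa26cell}. Even constant-time accesses would not be enough for a general-purpose index: with $O(n/c)$ bits, an RMQ must probe the array $\Omega(c)$ times \cite{brodal12space}.

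\subsection{Our Results}
We solve Problem \ref{prob:main} for all constant alphabets.

\begin{theorem}
\label{thm:main}
Let $\sigma\ge2$ and $0<\alpha<1$ be constants. For every text $T$ of length $n$ over an alphabet of size $\sigma$, and every $k\le\alpha\log_\sigma n$, there is a scheme of
\[
nH_k+O\bigl(n/\log^{1/10}n\bigr)
\]
bits that replaces $T$ and supports all navigation operations in constant worst-case time. The same holds for RMQs and for previous and next smaller value queries on the LCP-array. String depths, letters of $T$, and entries of the suffix array and its inverse take $O(\log^{11/10}n)$ time. The scheme can be constructed in $O(n)$ time.
\end{theorem}

To our knowledge, no earlier suffix tree with constant-time navigation fits even into the information-theoretic minimum of $n\log\sigma+o(n)$ bits. We add three further results.
\begin{enumerate}
\item Constant time is impossible with a second-order term below $n/\log^{O(1)}n$ (Thm.\ \ref{thm:lower}). Thus only the exponent $1/10$ can be improved in the worst case.
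\item Any existing FM-index over a constant alphabet can be given suffix tree navigation without changing its representation. This takes $O(\frac{n\log g}{g})$ bits and $O(g)$ index steps per operation, for any $3\le g\le\sqrt{\log n}$ (Cor.\ \ref{cor:blackbox}).
\item The result on RMQs extends to large alphabets (Cor.\ \ref{cor:alphabet}).
\end{enumerate}

The idea behind Thm.\ \ref{thm:main} is as follows. We cut $T$ into phrases that hold $\Theta(\log\log n)$ bits of information each, in such a way that similar suffixes start with the same phrase. Deleting this phrase from the label of a node $v$ leads to a node $v'$, and the children of $v$ can be computed from those of $v'$. There are now two cases. If $v'$ has many more leaves than $v$, we repeat the step. After $O(1)$ steps we reach a node with polylogarithmically many leaves, and we show that all such nodes can be stored in $o(n)$ bits. Otherwise, the same phrase precedes many suffixes that are close in lexicographic order. Then the text can be compressed \emph{below} $nH_k$ at this place, and the bits saved pay for storing the subtree of $v$.

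Several ingredients are borrowed. Following suffix links to a stored part of the tree, and returning by Weiner links, is the method of Russo et al.\ \cite{russo11fully}. Reducing all suffixes to a consistent sample is the method of Kempa and Kociumaka \cite{kempa19string,kempa23breaking} and of prefix-free parsing \cite{boucher19prefix}. That LCP-differences repeat along runs of the Burrows--Wheeler transform is used by Gagie et al.\ \cite{gagie20fully}. The dichotomy between growth and compression appears to be new.

\subsection{Outline}
Sect.\ \ref{sect:prelim} collects notation and known results. Sect.\ \ref{sect:new} reduces navigation to two operations on phrases. Sect.\ \ref{sect:phrases} implements them and bounds the space. Sect.\ \ref{sect:constr} gives the construction, Sect.\ \ref{sect:lower} the lower bound, and Sect.\ \ref{sect:app} the two corollaries.

\section{Preliminaries}
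\label{sect:prelim}

\subsection{Suffix Arrays and Suffix Trees}
\label{sect:st}
The text $T[0,n)$ consists of $n-1$ letters and a unique smallest terminator \$. We read $T$ cyclically, so the \emph{suffix} at position $p$ is the infinite string $T[p]T[p+1]\cdots$. Because of the terminator, this changes neither the order of the suffixes nor the suffix tree.

Let $s_1<\dots<s_n$ be the sorted suffixes. We call $i$ the \emph{rank} of $s_i$ and write $\SA[i]$ for its position. The rank of the suffix at $\SA[i]+1$ is $\Psi(i)$, and $\BWT[i]=T[\SA[i]-1]$. For a letter $a$, let $\LF_a(i)$ be the number of suffixes that are at most $as_i$, and let $\LF_a(0)$ be the number of suffixes starting with a letter smaller than $a$. For $2\le i\le n$, $\LCP[i]$ is the length of the longest common prefix of $s_{i-1}$ and $s_i$. We set $\LCP[1]=\LCP[n+1]=-1$.

A node $v$ is identified with the interval $[l,r]$ of the ranks of its leaves, and $|v|=r-l+1$. Its \emph{label} is the string on the path from the root, and its \emph{depth} is always the length of its label. The suffixes with a given prefix, if there are any, form a node. The \emph{description} of an internal node lists its at most $\sigma+1$ children, together with the first letters of their edges.

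It suffices to compute $\Psi$, $\LF_a$, and the description of $\lca(i,j)$ for leaves $i<j$ (cf.\ \cite{fischer09faster}). Indeed, the LCA of two nodes is that of their outermost leaves. The parent of $[l,r]$ is the smaller of $\lca(l-1,r)$ and $\lca(l,r+1)$, as far as these exist. Children, siblings and edge letters are read from descriptions. The suffix link of a non-root node $[l,r]$ leads to $\lca(\Psi(l),\Psi(r))$. Its Weiner link by $a$ leads to $(\LF_a(l-1),\LF_a(r)]$, if this interval is nonempty. The minima of $\LCP[i,j]$ are at the boundaries between children of $\lca(i-1,j)$ that lie in $[i,j]$. Finally, if $\lca(i-1,i)=[l,r]$, then the previous and next smaller values (PSV, NSV) of $\LCP[i]$ are at $l$ and $r+1$.

\subsection{Entropy and Weights}
For a substring $X$ of length $k$, let $P(a\mid X)$ be the fraction of the occurrences of $X$ that are preceded by $a$. Position $p$ has \emph{weight} $-\log P(T[p]\mid T[p+1,p+k])$. The weights of all positions sum to $nH_k$.\footnote{This cyclic definition is invariant under reversal of $T$. It differs from the usual one by $O((k+1)\log n)$ bits.}

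More generally, let $C$ be a substring of length at least $k$. The weight $\omega(u\mid C)$ of a string $u$ in front of $C$ is obtained by applying the same formula to the first $|u|$ positions of $uC$. It is infinite if a probability vanishes. Then $2^{-\omega(u\mid C)}$ is the probability of getting $u$ when $C$ is extended to the left at random according to $P$. Hence, if no string in a set $U$ is a suffix of another one,
\begin{equation}
\label{eq:kraft}
\sum_{u\in U}2^{-\omega(u\mid C)}\le1 .
\end{equation}

\subsection{Bit-Strings, Trees and Searching}
A bit-string of length $N$ with $m$ ones can be stored in $\log\binom Nm+O(N\log\log N/\log N)$ bits, with constant-time rank and select for both zeros and ones \cite{raman07succinct}. All our bit-strings are stored in this way. An ordered tree with $m$ nodes can be stored in $2m+o(m)$ bits, with constant time for LCA, first child, next sibling, preorder numbers, outermost leaves of a node, and rank and select on leaves \cite{navarro14fully}. A fusion tree stores $\log^{O(1)}n$ words in linear space and finds predecessors in constant time \cite{fredman93surpassing}.

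\subsection{Synchronizing Sets and Irreducible LCP-Values}
\label{sect:sync}
For $1\le g\le n/3$, one can compute in $O(n)$ time a set $\Sync$ of $O(n/g)$ positions with the following two properties \cite{kempa19string}. (For the cyclic text, apply that result to $TT$.)
\begin{enumerate}
\item Whether $p\in\Sync$ depends only on the string $T[p,p+2g)$.
\item If $[p,p+g)$ has no element of $\Sync$, then $T[p,p+3g-1)$ has a period of at most $g/3$.
\end{enumerate}

An entry $\LCP[i]$ with $2\le i\le n$ is \emph{irreducible} if $\BWT[i-1]\ne\BWT[i]$. The irreducible entries sum to at most $2n\log n$ \cite{karkkainen09permuted}.

\section{The New Navigation Scheme}
\label{sect:new}
We assume that $n$ is large, write $\lambda=\log n$, and set
\[
g=\lceil\lambda^{1/9}\rceil,\qquad \theta=6\log g,\qquad K=\max(k,2g),\qquad D=g\lceil\lambda^9/g\rceil,\qquad S=\lceil\lambda^{15}\rceil .
\]
About $k$ we only use that $k=O(\lambda)$ and that $T$ has $O(n^\alpha)$ distinct substrings of length $k$.

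\subsection{Phrases and Zones}
Fix a set $\Sync$ with parameter $g$. A position $p$ is \emph{periodic} if none of $p+1,\dots,p+D$ is in $\Sync$, and we then put $d(p)=D$. Otherwise $d(p)$ is the least $d\ge1$ with $p+d\in\Sync$.

\begin{definition}
\label{def:samples}
The \emph{context} of position $p$ is the string $C(p)=T[p,p+d(p)+K)$. Position $p$ is an \emph{anchor} if $p\in\Sync$ or if $g$ divides $d(p)$. Every anchor is a \emph{sample}. The other positions are treated from right to left, starting at each anchor: $p$ becomes a sample if the positions in $[p,s)$ have total weight at least $\theta$, where $s$ is the first sample after $p$.
\end{definition}

The \emph{head} of any position $p$ is the nonempty string $u(p)=T[p,s)$, where $s$ is again the first sample after $p$. The heads of the samples are the \emph{phrases}, and they partition $T$. A phrase is \emph{heavy} if its weight is at least $\theta$, and \emph{light} otherwise.

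\begin{lemma}
\label{lemma:basic}
Contexts and heads have the following properties.
\begin{enumerate}
\item We have $|u(p)|\le\min(g,d(p))$, and $u(p)$ without its first letter has weight less than $\theta$.
\item If the suffix at $q$ starts with $C(p)$, then $C(q)=C(p)$ and $u(q)=u(p)$. Moreover, $q$ is a sample iff $p$ is, and $q$ is periodic iff $p$ is.
\item $C(p)$ is a prefix of $T[p]\,C(p+1)$. The two are equal if $p+1$ is not a sample.
\item Write $C(p)=u(p)C'$. If the suffix at $q$ starts with $C'$, then $q$ is a sample and $C'$ is a prefix of $C(q)$.
\item There are at most $n^{\alpha+o(1)}$ distinct contexts.
\item Only $O(n/g)$ light phrases start at non-periodic positions.
\end{enumerate}
\end{lemma}
\textit{Proof.}
(1) If $p$ is periodic, then $d(p+1)=D$, so $p+1$ is an anchor. Otherwise $p+d(p)\in\Sync$, and $d(p+j)=d(p)-j$ for $0\le j<d(p)$. Hence $p+j$ is an anchor for the $j\in[1,g]$ that is congruent to $d(p)$ modulo $g$, and this $j$ is at most $d(p)$. The weight bound holds because $p+1$ is not a sample if $|u(p)|>1$.

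(2) Since $K\ge2g$, the string $C(p)$ determines which of $p,\dots,p+d(p)$ are in $\Sync$. So $d(q)=d(p)$, and $q$ is periodic iff $p$ is. Periodic positions are samples whose heads have one letter. If $p$ is not periodic, $C(p)$ determines the anchors in $[p,p+d(p)]$, the last of which is $p+d(p)$. Since $K\ge k$, it also determines the weights in $[p,p+d(p))$. It therefore determines the samples in $[p,p+d(p)]$.

(3) We always have $d(p)\le d(p+1)+1$. If $p+1$ is not a sample, then $p$ is not periodic and $p+1\notin\Sync$, so equality holds.

(4) If $p$ is periodic, then $|C'|=D+K-1$, and $C'$ shows that none of $q+1,\dots,q+D-1$ is in $\Sync$. So $d(q)=D$, and both claims follow. Now let $p$ be non-periodic. If $|u(p)|<d(p)$, then $C'$ is the context of the sample $p+|u(p)|$, and (2) applies. If $|u(p)|=d(p)$, then $q\in\Sync$, and $C'$ has length $K$ and is shorter than any context.

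(5) There are $D$ choices for $d(p)$, and $n^\alpha2^{O(g)}$ choices for the last $K$ letters of $C(p)$. We claim that there are $2^{O(g)}$ choices for the first $d(p)$ letters. This is clear if $d(p)\le g$. Otherwise each of the strings $T[i,i+3g-1)$ with $p<i\le p+d(p)-g$ has a period of at most $g/3$. Consecutive ones overlap in $3g-2$ letters, so by the periodicity lemma they have the same shortest period. Thus the first $d(p)$ letters are determined by this period and the first $g$ letters.

(6) Light phrases start at anchors. If $p$ is non-periodic and $g$ divides $d(p)$, then $g$ divides none of $d(p+1),\dots,d(p+g-1)$. So there are at most $|\Sync|+n/g$ non-periodic anchors.\hfill\qed

\medskip
By property 2, no context is a proper prefix of another one. The ranks of the suffixes with a given context thus form a node, which we call a \emph{zone}. The zones partition $[1,n]$. We may speak of the head of a zone and its weight, of \emph{sample zones}, and of \emph{periodic zones}. A bit-string that marks the first rank of each zone gives the zone of any rank in constant time. By property 5, we can afford $n^{o(1)}$ bits for each zone.

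\subsection{Jumps}
The \emph{jump} $J(i)$ is the rank of the first sample after $\SA[i]$. So $s_i=u\,s_{J(i)}$ for all $i$ in a zone $Z$ with head $u$, and $J$ is increasing on $Z$. To invert it, we define
\[
\back_Z(j)=\min Z-1+\bigl|\{i\in Z: J(i)\le j\}\bigr|\qquad(0\le j\le n).
\]
Sect.\ \ref{sect:phrases} implements $J$ and $\back$ in constant time. Until then we take them as given. They replace the FM-index, and they carry descriptions from one node to another.

\begin{lemma}
\label{lemma:fm}
With $O(1)$ words per zone, $\Psi$ and $\LF_a$ can be computed by $O(1)$ calls to $J$ and $\back$.
\end{lemma}
\textit{Proof.}
Let $i$ lie in a zone $Z$ with context $C$ and head $u$. If $|u|=1$, then $\Psi(i)=J(i)$. Otherwise, by Lemma \ref{lemma:basic}(3), $\Psi(i)$ lies in the zone $Z^+$ whose context is $C$ without its first letter. As $J(\Psi(i))=J(i)$, we get $\Psi(i)=\back_{Z^+}(J(i))$.

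If $aC$ does not occur in $T$, then $\LF_a$ is constant on $Z$, and we store its value. Otherwise, by Lemma \ref{lemma:basic}(3), some zone $Z_a$ has a prefix of $aC$ as its context. If $Z$ is a sample zone, the head $u_a$ of $Z_a$ is $a$, and we put $j=i$. If not, $u_a=au$, and we put $j=J(i)$. In both cases $as_i=u_as_j$. This string starts with the context of $Z_a$, so it is larger than all suffixes in earlier zones and smaller than all in later zones. For $i'\in Z_a$ we have $s_{i'}\le u_as_j$ iff $J(i')\le j$. Hence $\LF_a(i)=\back_{Z_a}(j)$.\hfill\qed

\begin{lemma}
\label{lemma:transfer}
Let $i<j$ lie in the same zone $Z$, and put $v=\lca(i,j)$ and $v'=\lca(J(i),J(j))$. Then $v\subseteq Z$, and $J$ maps $v$ into $v'$. The children of $v$ are the nonempty ones among the intervals $(\back_Z(l-1),\back_Z(r)]$, where $[l,r]$ runs over the children of $v'$. Corresponding edges start with the same letter.
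\end{lemma}
\textit{Proof.}
Since $Z$ is a node, $v\subseteq Z$. Let $u$ be the head of $Z$ and $X$ the label of $v'$. Then $uX$ is the label of $v$. For $i'\in Z$ and a letter $a$, the suffix $s_{i'}$ starts with $uXa$ iff $s_{J(i')}$ starts with $Xa$. All claims follow.\hfill\qed

\subsection{Visible Nodes}
We next store all large nodes. There may be $\Theta(n)$ of them, as the text $aa\cdots a\$$ shows, so we cannot list them. However, few large nodes are shallow, and the deep part of any suffix tree is very repetitive.

\begin{definition}
An internal node is \emph{open} if it has at least $S$ leaves or contains a whole zone. It is \emph{visible} if it is open or has an open ancestor of depth at least $D$. All other internal nodes are \emph{hidden}.
\end{definition}

Ancestors of visible nodes are visible. A hidden node has fewer than $S$ leaves and lies inside a single zone. This zone is not periodic, because a periodic zone with two or more leaves is an open node of depth at least $D$.

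\begin{lemma}
\label{lemma:visible}
With $O(n/\lambda)$ bits we can decide in constant time whether $\lca(i,j)$ is visible, for $i<j$, and if so compute its description.
\end{lemma}
\textit{Proof.}
Let $E[t]=\LCP[t]$ if $\lca(t-1,t)$ is visible, and $E[t]=\infty$ if it is hidden. Put $E[1]=E[n+1]=-1$. With each other finite entry $E[t]$ we keep the two letters at which $s_{t-1}$ and $s_t$ first differ. As ancestors of visible nodes are visible, $v=\lca(i,j)$ is visible iff the minimum of $E[i+1,j]$ is finite. In that case the minimum is at a boundary between two children of $v$. The entries that delimit $v$ belong to proper ancestors or equal $-1$, so PSV and NSV on $E$ give the interval of $v$. Then $O(\sigma)$ further RMQs give all its children. It remains to support access, RMQ, PSV and NSV on $E$.

Cut $E$ into \emph{chunks} of length $h=\lceil\lambda^2\rceil$, padding the last one with $\infty$. Two chunks have the same \emph{type} if their letters agree and their values agree up to an additive constant. We claim that there are only $O(n/\lambda^6)$ types.

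Consider first the chunks with an entry less than $D$. Nodes of equal depth are disjoint, so at most $nD/S$ nodes of depth less than $D$ have $S$ or more leaves. The nodes that contain a whole zone form a tree without unary nodes whose leaves are the zones, so there are at most $n^{\alpha+o(1)}$ of them. Each node accounts for at most $\sigma$ entries. Hence there are $O(n/\lambda^6)$ such chunks.

Next, suppose that $D\le E[t]<\infty$. Then leaves $t-1$ and $t$ lie in an open node $w$ of depth at least $D$. Each of the two neighboring entries belongs to a node that shares a leaf with $w$. Such a node is an ancestor of $w$ or lies in its subtree, and so it is visible. Therefore every remaining chunk either consists of $\infty$'s, or consists of true values $\LCP[t+1,t+h]$ that are all at least $D$.

In the latter case, suppose that $\BWT[t,t+h]$ repeats a single letter $a$. Then $\LF_a$ maps these ranks to consecutive ranks. The new window of $\LCP$ has the same letters, and its values are larger by one. We repeat this until $\BWT$ is not constant on the window, which must happen because LCP-values are less than $n$. So the chunk has the type of a window of $\LCP$ that contains an irreducible entry of value at least $D$. By Sect.\ \ref{sect:sync}, there are at most $h\cdot2n\lambda/D=O(n/\lambda^6)$ such windows. This proves the claim.

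For each type we store its entries, the answers to all queries inside the chunk, and fusion trees on its prefix minima and its suffix minima. This takes $O(h^2\lambda)=O(\lambda^5)$ bits per type. For each chunk we store its type and its additive constant, and we build an RMQ-scheme \cite{fischer10optimal} on the chunk minima. This gives access and RMQ in $O(n/\lambda)$ bits.

For NSV we use Jacobson's pioneer argument \cite{jacobson89space}; PSV is symmetric. Draw an arc from each finite entry to its next smaller value. These arcs do not cross. So the pairs of distinct chunks joined by an arc form an outerplanar graph, which has $O(n/h)$ edges. The entries whose arcs leave a given chunk have non-decreasing values from left to right, so those with the same target chunk form a consecutive group among them. Each chunk keeps the first position and the target of each group in a fusion tree. One search finds the target chunk, and a second one, among the prefix minima of that chunk, finds the answer. This takes $O(n/h)$ more words.\hfill\qed

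\subsection{Tight Nodes and the Query Algorithm}
\label{sect:query}
Call a pair of ranks $(i-1,i)$ from the same sample zone \emph{close} if $J(i)-J(i-1)\le g$.

\begin{definition}
A hidden node $v$ inside a sample zone is \emph{tight} if the head of this zone is light, or if at least half of the $|v|-1$ pairs of adjacent leaves of $v$ are close. A rank is \emph{marked} if it lies in a tight node. The number of marked ranks is denoted by $y$.
\end{definition}

We store the subtrees of the maximal tight nodes below an artificial root, in their natural order and with the first letters of their edges. We also store a bit-string of the marked ranks, which translates between ranks and the leaves of this tree. For $i<j$, the node $\lca(i,j)$ lies in the subtree of a tight node iff $i$ and $j$ are marked and their LCA in the stored tree is not its root. In that case we get its description in constant time. Since $\log\binom ny\le y\log(en/y)\le y\log g+O(n/g)$, the cost is
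\begin{equation}
\label{eq:marks}
y\,(\log g+O(1))+O(n/g)\quad\text{bits.}
\end{equation}

\begin{lemma}
\label{lemma:query}
For $i<j$, the following procedure computes the description of $\lca(i,j)$ in constant time, plus $O(1)$ calls to $J$ and $\back$.
\begin{enumerate}
\item If $\lca(i,j)$ is visible, use Lemma \ref{lemma:visible}.
\item Otherwise, if it lies in the subtree of a tight node, use the stored subtree.
\item Otherwise, compute the description of $\lca(J(i),J(j))$ recursively and apply Lemma \ref{lemma:transfer}.
\end{enumerate}
\end{lemma}
\textit{Proof.}
In line 3 the node is hidden, so $i$ and $j$ are in the same zone. Hence the procedure is correct. Let $v_0,v_1,\dots$ be the nodes it visits, and suppose that line 3 is executed for $v_t=[l,r]$ with $t\ge1$. This node contains the rank of a sample, so it lies in a sample zone. It is not tight, so more than half of its pairs are not close. As $J$ is increasing on $v_t$ and maps it into $v_{t+1}$,
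\[
|v_{t+1}|-1\ \ge\ J(r)-J(l)\ \ge\ \frac g2\,(|v_t|-1).
\]
We have $|v_1|\ge2$, and hidden nodes have fewer than $S$ leaves. So the recursion has depth at most $2+\log S/\log(g/2)=O(1)$.\hfill\qed

\section{Storing the Phrases}
\label{sect:phrases}
For a rank $j$ in a sample zone, let $W[j]$ be the phrase that ends just before position $\SA[j]$. Thus $W$ is a Burrows--Wheeler transform on phrases. Cut every sample zone into \emph{blocks} of $b=\lceil\lambda^{9/10}\rceil$ ranks, of which the last may be shorter. There are $O(n/b)$ blocks, and a bit-string marks their first ranks.

\begin{definition}
A rank $j$ in a sample zone is a \emph{repeat} if $W[j]$ is heavy and equals $W[j']$ for some $j'$ in the same block with $j-g\le j'<j$. The number of repeats is denoted by $x$.
\end{definition}

The cost \eqref{eq:marks} can be linear in $n$. We now show that it is large only if there are many repeats, and that each repeat saves more bits than it costs.

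\subsection{Repeats Pay for Tight Nodes}
\begin{lemma}
\label{lemma:charge}
We have $y\le3x+O(n/g)$.
\end{lemma}
\textit{Proof.}
Tight nodes lie in non-periodic zones. By Lemma \ref{lemma:basic}(6), those in zones with a light head contain $O(n/g)$ ranks in total. The other maximal tight nodes are disjoint. If one of them has $c$ close pairs, then $c\ge1$, and it has at most $2c+1\le3c$ leaves. For such a close pair $(i-1,i)$, both $W[J(i-1)]$ and $W[J(i)]$ equal the heavy head of the zone. So $J(i)$ is a repeat, or it is among the first $g$ ranks of its block. Since $J$ is injective on the ranks of samples, there are at most $x+O(gn/b)=x+O(n/g)$ such pairs.\hfill\qed

\medskip
For a sample zone $Y$ with context $C$, let $U(Y)$ be the set of strings $au$, where $a$ is a letter, $|u|<g$ and $\omega(u\mid C)<\theta$. Applying \eqref{eq:kraft} to each length separately gives
\[
|U(Y)|\le A,\qquad\text{where}\quad A=(\sigma+1)\,g\,2^\theta=O(g^7).
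\]
By Lemma \ref{lemma:basic}(1), $U(Y)$ contains the set $\Pi(Y)=\{W[j]:j\in Y\}$.

\begin{lemma}
\label{lemma:code}
Each block can be given a codeword of at most $b\log A=o(\lambda)$ bits which, together with the zone and the length of the block, determines its phrases. The codewords have total length at most $nH_k-4x\log g+2n/g$.
\end{lemma}
\textit{Proof.}
Let $Y$ be a sample zone with context $C$. We first show that no string in $\Pi(Y)$ is a suffix of another one. Let $j,j'\in Y$, and let $u=W[j]$ be a suffix of $W[j']$. By Lemma \ref{lemma:basic}(4), the context of the sample $\SA[j]-|u|$ is a prefix of $uC$. The suffix at $\SA[j']-|u|$ also starts with $uC$. So this position is a sample, too, and $W[j']=u$.

For a sequence $u_1,\dots,u_t$ of $t\le b$ strings from $\Pi(Y)$, define
\[
Q(u_1,\dots,u_t)=\prod_{i=1}^t\left(\Bigl(1-\frac1g\Bigr)2^{-\omega(u_i\mid C)}+\frac{\bigl|\{i'\ge1: i-g\le i'<i,\ u_{i'}=u_i\}\bigr|}{g^2}\right).
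\]
By \eqref{eq:kraft}, the $i$'th factor sums to at most $1$ over all choices of $u_i$. So $Q$ sums to at most $1$ over all sequences of length $t$. In the manner of \cite{ferragina07simple}, sort these sequences by decreasing $Q$, and encode the $r$'th one by the binary expansion of $r$ without its leading one. We have $r\le A^b$ and $r\le1/Q$. The codeword thus has at most $\min(b\log A,\log(1/Q))$ bits.

A phrase of weight $\omega$ contributes at most $\omega-\log(1-1/g)\le\omega+2/g$ to $\log(1/Q)$. If it belongs to a repeat, it contributes at most $2\log g$. This is at most $\omega-4\log g$, because $\omega\ge\theta=6\log g$. The weights of all phrases sum to $nH_k$.\hfill\qed

\subsection{Jumps in Constant Time}
\begin{lemma}
\label{lemma:jump}
The functions $J$ and $\back$ can be computed in constant time from $nH_k-4x\log g+O(n/\lambda^{1/10})$ bits.
\end{lemma}
\textit{Proof.}
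We concatenate the codewords of Lemma \ref{lemma:code}. We keep an absolute pointer to every $\lceil\lambda\rceil$'th of them and relative pointers to the others, which takes $O(\log\lambda)$ bits per block. We also keep a table. It is indexed by a zone, a block length, a codeword, a string $u$ of at most $g$ letters, and a number $t\le b$. It tells how many of the first $t$ phrases of the block end with $u$, and where the $t$'th phrase ending with $u$ is. The table has $n^{o(1)}$ bits per zone.

Let $Z$ be a zone with head $u$ and context $uC'$. Its \emph{target} $Z'$ is the interval of the suffixes that start with $C'$. By Lemma \ref{lemma:basic}(4), $Z'$ is a union of sample zones whose contexts start with $C'$. In particular it consists of consecutive blocks. We claim that
\begin{equation}
\label{eq:image}
J(Z)=\{j\in Z': W[j]\text{ ends with }u\}.
\end{equation}
The inclusion from left to right is clear. Conversely, let $j$ be in the right-hand side. The suffix at $\SA[j]-|u|$ starts with $uC'$, so its rank is in $Z$ and jumps to $j$.

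A \emph{slot} is a pair $(Z,\beta)$ of a zone and a block in its target. It \emph{owns} the ranks $i\in Z$ with $J(i)\in\beta$. We order the slots by $Z$ and then by $\beta$. Since $J$ is increasing on each zone, the slots then own consecutive, possibly empty, intervals that partition $[1,n]$. Let $G$ be the bit-string that contains, for each slot, a one followed by a zero for each rank it owns. Each zone stores its head, its target, and the numbers of its first slot and of the first block of its target. This lets us convert between a pair $(Z,\beta)$ and its number.

To compute $J(i)$, we find by select and rank on $G$ the slot $(Z,\beta)$ that owns $i$, and the index $t$ of $i$ in this slot. By \eqref{eq:image}, $J(i)$ is the position of the $t$'th phrase in $\beta$ that ends with $u$, and we look it up in the table.

To compute $\back_Z(j)$, we return $\min Z-1$ if $j$ is left of $Z'$, and $\max Z$ if $j$ is right of $Z'$. Otherwise, let $\beta$ be the block of $j$. One select on $G$ gives the number of ranks owned by the slots before $(Z,\beta)$. To this we add the number of phrases in $\beta$, up to position $j$, that end with $u$.

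It remains to count the slots. Fix a block $\beta$ in a zone $Y$ with context $C$, and let $(Z,\beta)$ be a slot. Then $C'$ is a prefix of $C$ of length at least $K\ge k$, so the head $u$ of $Z$ lies in $U(Y)$. Moreover, $u$ determines $Z$, because only one context is a prefix of $uC$. So there are $O(An/b)=O(n/\lambda^{11/90})$ slots, and $G$ takes $O(n\log\lambda/\lambda^{11/90})=O(n/\lambda^{1/10})$ bits.\hfill\qed

\subsection{The Total Space and the Remaining Operations}
By Lemma \ref{lemma:charge}, the cost \eqref{eq:marks} of the tight nodes is at most
\[
3x\,(\log g+O(1))+O\Bigl(\frac{n\log g}{g}\Bigr)\ \le\ 4x\log g+O(n/\lambda^{1/10})
\]
for large $n$. The term $4x\log g$ cancels against the saving in Lemma \ref{lemma:jump}. All other parts take $O(n/\lambda^{1/10})$ bits, so the total is $nH_k+O(n/\lambda^{1/10})$. Lemmas \ref{lemma:fm} and \ref{lemma:query}, together with Sect.\ \ref{sect:st}, give all constant-time operations of Thm.\ \ref{thm:main}.

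The other operations use standard sampling with distance $\ell=\lceil\lambda^{11/10}\rceil$ \cite{ferragina07compressed,russo11fully}. For every $\ell$'th text position we store its rank, and we also store the inverse mapping. Then $\SA$ and its inverse take $O(\ell)$ applications of $\Psi$, and $T[p]$ is determined by the rank of the suffix at $p$. For depths, choose a residue class modulo $\ell$ that contains the depths of at most $n/\ell$ internal nodes. We store the depths of these nodes and of the root. They are indexed, through a bit-string, by the first leaf of their second child, which identifies an internal node. Every internal node reaches one of them within $\ell$ suffix links, each of which lowers the depth by one. All this takes $O(n\lambda/\ell)=O(n/\lambda^{1/10})$ bits.

\section{Construction of the Scheme}
\label{sect:constr}
We compute the ordinary suffix tree, $\SA$, $\LCP$, $\Sync$ and all values $d(p)$ in linear time. A scan of $\LCP$ and $\BWT$ gives the probabilities $P$. It also gives the zones, because $i-1$ and $i$ are in the same zone iff $\LCP[i]\ge d(\SA[i])+K$.

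Everything that involves weights depends only on a zone. This includes whether it is a sample zone, its head, whether the head is heavy, and the order of the sequences in Lemma \ref{lemma:code}. We compare products of probabilities rather than their logarithms, so these computations can be done exactly, in $n^{o(1)}$ time per zone. The same bound holds for the table of Lemma \ref{lemma:jump}, and for a table that maps the contents of a block to its codeword. Then $J$, $W$, the codewords and $G$ are computed by linear scans.

The visible and the tight nodes are found by traversing the tree, with prefix sums for counting close pairs. The types of Lemma \ref{lemma:visible} are found by normalizing the chunks and radix sorting them. The fusion trees hold $O(n/\lambda^2)$ keys in total and are built in $o(n)$ time. So the construction takes $O(n)$ time and $O(n)$ words. This completes the proof of Thm.\ \ref{thm:main}.

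\section{A Lower Bound on the Second-Order Term}
\label{sect:lower}
Weiner links answer rank queries on $\BWT$, and for rank queries there is a lower bound by P\u{a}tra\c{s}cu and Viola \cite{patrascu10cell}. Not every bit-string is the transform of a text, so we use the following stronger form due to Viola \cite{viola23new}. Suppose that each of $m$ outputs is computed by at most $q\ge1$ adaptive probes into a common memory of independent, uniformly random cells of $w\ge\log m$ bits. Then the vector of outputs has statistical distance at least $1-2\cdot2^{-m/w^{O(q)}}$ from the vector of prefix sums of $m$ uniformly random bits.

\begin{theorem}
\label{thm:lower}
Consider a deterministic scheme in the cell-probe model, with cells of $\Theta(\log n)$ bits, that stores every binary text of length $n$ in $n+r$ bits, where $r\ge0$. If it computes the Weiner links of leaves with $t\ge1$ probes, then $r\ge n/\log^{O(t)}n-O(\log n)$.
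\end{theorem}
\textit{Proof.}
By grouping cells we may assume that they have at least $\log n$ bits. Put $m=n-1$, and let $B(T)\in\{0,1\}^m$ be the array $\BWT$ of $T$ with the terminator deleted. The text is determined by $B(T)$ and the position of the terminator in $\BWT$. Hence at least $2^m/n$ strings have the form $B(T)$.

We append this position and the number of zeros to the scheme. The two Weiner links of leaf $i$ reveal $a=\BWT[i]$ and $\LF_a(i)$, and hence the number of ones in $\BWT[1,i]$. So every prefix sum of $B(T)$ can be computed with $q=O(t)$ probes.

Now run these $m$ queries on a uniformly random memory. A query that makes an illegal probe, or more than $q$ probes, is stopped and returns zero. For each string $B(T)$, the output equals its vector of prefix sums with probability at least $2^{-n-r-O(\log n)}$. Therefore the statistical distance from the prefix sums of a uniform string is at most $1-2^{-r-O(\log n)}$. Comparing this with Viola's bound proves the claim.\hfill\qed

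\section{Applications to Other Text Indexes}
\label{sect:app}
Thm.\ \ref{thm:main} re-encodes the Burrows--Wheeler transform. One may prefer to keep a given representation, for example a run-length encoding. Sect.\ \ref{sect:new} then yields a simpler scheme that makes at most one jump per description.

\begin{corollary}
\label{cor:blackbox}
Let $\sigma$ be constant, and let $g$ be an integer with $3\le g\le\sqrt{\log n}$. Any index that computes $\Psi$ and $\LF_a$ in time $t$ can be extended by $O(\frac{n\log g}{g})$ bits so that all navigation operations, and RMQ, PSV and NSV on the LCP-array, take $O(gt)$ time.
\end{corollary}
\textit{Proof.}
Use Sect.\ \ref{sect:new} with this $g$, with $k=0$, and with $\theta=\infty$. There are $2^{O(g)}\lambda^{O(1)}=n^{o(1)}$ zones. The samples are the anchors, and all phrases are light. So every hidden node in a sample zone is tight, and the procedure of Lemma \ref{lemma:query} stops after at most one jump. By Lemma \ref{lemma:basic}(6) we have $y=O(n/g)$, and \eqref{eq:marks} gives the space bound.

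Let $Z$ be a zone with head $u$. For $i\in Z$, we get $J(i)$ by applying $\Psi$ exactly $|u|\le g$ times. For $j\ge1$, applying $\LF_a$ to $j$ for the letters $a$ of $u$, from last to first, counts the suffixes that are at most $us_j$. The number in $[\min Z-1,\max Z]$ nearest to this count is $\back_Z(j)$.\hfill\qed

\medskip
Thus $o(n)$ extra bits suffice with any number of index steps that tends to infinity, compared with the superlogarithmic number in \cite{russo11fully}. For RMQs we can also drop the restriction on the alphabet.

\begin{corollary}
\label{cor:alphabet}
Let $\alpha<1$ be constant, and let $\sigma\ge2$ and $k$ satisfy $\sigma^{k+2}\le n^\alpha$. Then $T$ can be stored in $nH_k+O(n\log\sigma/\log^{1/10}n)$ bits such that RMQs on its LCP-array take constant time.
\end{corollary}
\textit{Proof.}
Put $c=\lceil\log(\sigma+1)\rceil+1$. Replace each letter of $T$, including \$, by a separator \# followed by an order-preserving code of $c-1$ bits. Append a new terminator, and call the result $T'$. The suffixes of $T'$ that start with \# have consecutive ranks and are ordered like the suffixes of $T$. Dividing their LCP-values by $c$ and rounding down gives the LCP-array of $T$. So an RMQ for $T'$ answers the corresponding RMQ for $T$.

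Let $k'=(k+1)c=O(\log n)$. Then $T'$ has at most $n^{\alpha+o(1)}$ distinct substrings of length $k'$, so our construction applies to $T'$ with order $k'$. The $k'$ symbols after a position of $T'$ reveal its offset in its code, the rest of this code, and the next $k$ letters of $T$. Hence some model of order $k'$ predicts each \# with certainty, and gives the bits of each letter the same total weight as this letter has in $T$. Empirical probabilities minimize the total weight. So $|T'|\,H_{k'}(T')\le nH_k(T)+O(k'\log n)$, where the last term accounts for the new terminator.\hfill\qed

\section{Concluding Remarks}
The $2n$ bits that RMQs need on arbitrary arrays are not needed on LCP-arrays. Over a constant alphabet, a suffix tree with constant-time navigation takes asymptotically no more space than its entropy-compressed text.

Our scheme has its limits. Access to the suffix array is not constant-time, and by \cite{kempa26cell} it cannot be in this space. We do not give constant time for string depths, and we do not treat tree depths or level ancestors. The constants in Thm.\ \ref{thm:main} are large, and we make no claim about practical performance.

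Two questions remain open. The first is whether the second-order term can be lowered to $n/\log^cn$ for every constant $c$, which would match Thm.\ \ref{thm:lower} exactly. The second is whether the scheme can be built in linear time with only $O(n)$ bits of working space.

\end{document}
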